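\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bn}{\mathbf n}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\maj}{\trianglelefteq}

\title{Macdonald's inner product formula with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct biorthogonal Laurent polynomials for the $q$-Dyson weight with arbitrary exponents $a_1,\dots,a_n$, and we evaluate all their norms as explicit products. More generally, we treat $r$ blocks of symmetric variables, with an independent parameter for each block. For one block the theorem is the inner product formula for symmetric Macdonald polynomials. For blocks of size one it contains both the Zeilberger--Bressoud theorem and Cherednik's norm formula in type $A$. We also factor multivariable Toeplitz determinants of the $q$-Dyson product and prove a Cauchy identity with a multiparameter hook formula. The proofs are self-contained and extend Mimachi's residue method.
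\end{abstract}

\maketitle

\section{Introduction}

Throughout, $0<q<1$, $\N=\{0,1,\dots\}$, $(u)_\infty=\prod_{i\ge0}(1-q^iu)$ and $(u)_k=(u)_\infty/(q^ku)_\infty$. We write $\CT$ for the constant term, and $\chi(\cdot)\in\{0,1\}$ for the truth value of a statement. For $v,v'\in\R^n$, the notation $v\maj v'$ means that $v$ is majorized by $v'$. That is, for each $j$ the $j$ largest entries of $v$ have sum at most that of the $j$ largest entries of $v'$, with equality for $j=n$.

\subsection*{Known results}
For $t=q^k$ with $k\geq1$, the symmetric Macdonald polynomials satisfy
\begin{equation}\label{mac}
\frac1{n!}\CT\Big[P_\lambda(x)P_\lambda(x^{-1})\prod_{i\ne j}(x_i/x_j)_k\Big]
=\prod_{i<j}\prod_{s=1}^{k-1}\frac{1-q^{\lambda_i-\lambda_j+s}t^{j-i}}{1-q^{\lambda_i-\lambda_j-s}t^{j-i}}.
\end{equation}
This is due to Macdonald \cite[VI.9]{M1}, and Mimachi \cite{Mi} gave a short proof by residues. Cherednik proved the analogue for all reduced root systems \cite{Ch1} and for nonsymmetric Macdonald polynomials \cite{Ch2}; the book \cite{M3} also covers the nonreduced case. Norms for polynomials with prescribed symmetry are computed in \cite{Ba}. In all these results the parameters are constant on Weyl group orbits, so type $A$ has a single parameter $t$.

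The case $\lambda=0$ has an extension of a different kind. For $a\in\N^n$, Zeilberger and Bressoud \cite{ZB} proved Andrews' $q$-Dyson conjecture:
\begin{equation}\label{zb}
\CT\,\Delta_a=\frac{(q)_{a_1+\dots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}},
\qquad
\Delta_a(x)=\prod_{i<j}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}.
\end{equation}
For equal $a_i$, Macdonald's theory explains \eqref{zb} in terms of orthogonal polynomials. Finding such an explanation for general $a_i$ is described by Huang, Jiang and Zhou \cite{HJZ} (March 2026) as ``a natural and long-standing problem''. For $n=2$ one has Pastro's biorthogonal polynomials on the circle \cite{Pa}. For general $n$, the strongest results we know concern Kadell's orthogonality conjecture \cite{Ka}. It was proved by K\'arolyi, Lascoux and Warnaar \cite{KLW} and extended by Cai \cite{Ca}, Zhou \cite{Z1,Z2} and Huang, Jiang and Zhou \cite{HJZ}. These papers pair a monomial with Schur functions or products of complete symmetric functions in modified alphabets. They obtain vanishing theorems, recursions and certain product evaluations, but no analogue of \eqref{mac}.

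\subsection*{What is new}
We prove the inner product formula for unequal parameters. Here is the $q$-Dyson case. For $\nu,\eta\in\Z^n$ define the Bruhat-type order
\[
\nu\le\eta\iff \nu+\epsilon\maj\eta+\epsilon\quad\text{for all }0\le\epsilon_1\le\dots\le\epsilon_n\le1 .
\]
Given $\eta$, write $i\to j$ if $\eta_i<\eta_j$, or if $\eta_i=\eta_j$ and $i<j$.

\begin{thmA}
Let $a\in\N^n$ and $\ip fg=\CT[f(x)g(x^{-1})\Delta_a(x)]$. For each $\eta\in\Z^n$ there is a unique $P_\eta\in x^\eta+\spn\{x^\nu:\nu<\eta\}$ with $\ip{x^\nu}{P_\eta}=0$ for all $\nu<\eta$. It satisfies
\[
\ip{P_\eta}{P_\eta}=N_\eta:=\prod_{i\to j}\frac{(q^{e_{ij}+a_i})_{a_j}}{(q^{e_{ij}})_{a_j}},
\qquad
e_{ij}=\eta_j-\eta_i+\chi(i<j)+\sum_{l:\ i\to l\to j}a_l .
\]
There is a second monic basis $E_\eta$, triangular for a lexicographic refinement of $\le$, with $\ip{E_\nu}{P_\eta}=\delta_{\nu\eta}N_\eta$. Moreover, for every $\lambda\in\Z^n$,
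\[
\det\big(\CT[x^{\nu-\mu}\Delta_a]\big)_{\nu,\mu\maj\lambda}=\prod_{\eta\maj\lambda}N_\eta ,
\]
where $\nu,\mu,\eta$ range over $\Z^n$.
\end{thmA}

For $\eta=0$ we have $P_0=1$, and the product telescopes to \eqref{zb}. For equal $a_i$ the $E_\eta$ are the nonsymmetric Macdonald polynomials (Section~\ref{sec:equal}).

Theorem A and \eqref{mac} are the two extreme cases of our main result, Theorem~\ref{main}. That theorem allows any number of blocks of symmetric variables, each with its own complex parameter. To our knowledge, Theorem A, Theorem~\ref{main} and the Cauchy identity in Corollary~\ref{cauchy} are new for unequal parameters. We claim no novelty for equal parameters, for $n\le2$, or for the constant term of the weight itself. Multi-component constant terms of this kind are studied in \cite{Z3} and in work cited in \cite{HJZ}. Our results concern type $A$ only. The pairing is not symmetric in general, so orthogonality means biorthogonality, as it already does for nonsymmetric Macdonald polynomials.

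\subsection*{Method and credits}
Mimachi computes $b_\lambda\ip{P_\lambda}{P_\lambda}$ by residues, and takes the existence of $P_\lambda$ and the Cauchy coefficient $b_\lambda$ from Macdonald's theory. Neither is available for unequal parameters. We extend his residue computation to a triangularity statement (Section~\ref{sec:res}). An induction on the number of variables then produces the polynomials and their norms together (Sections~\ref{sec:red} and~\ref{sec:proof}).

Our kernel is modelled on that of Mimachi and Noumi \cite{MN}. A similar kernel with unequal parameters appears in Zhou \cite{Z2}, whose main theorem is a precursor of Proposition~\ref{key}. The rotation in Section~\ref{sec:red} is the one behind the Knop--Sahi recursion \cite{KS}. The passage from integer to complex parameters is the device known as Ismail's argument.

\section{The main theorem}

\subsection*{The weight}
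Fix $r\ge1$ and $\bn=(n_0,\dots,n_{r-1})\in\N^r$, and put $n=\sum n_b$. Give the variables $x_1,\dots,x_n$ colours $c_1\le\dots\le c_n$ in $\{0,\dots,r-1\}$, so that colour $b$ is used $n_b$ times. Let $x^{(b)}$ be the list of variables of colour $b$. Let $H=\prod_b\fS_{n_b}\subset\fS_n$ be the group of colour-preserving permutations.

Fix complex numbers $t_0,\dots,t_{r-1}$, each satisfying $|t_b|<1$ or $t_b=1$. Put $t_p=t_{p\bmod r}$ for $p\in\Z$. Define
\[
\theta_{ij}(u)=\frac{(q^{\chi(c_i>c_j)}u)_\infty}{(q^{\chi(c_i\ge c_j)}t_{c_i}u)_\infty},\qquad
\Delta(x)=\prod_{i\ne j}\theta_{ij}(x_i/x_j),\qquad
K(x,y)=\prod_{i,j=1}^n\frac1{\theta_{ij}(x_iy_j)} .
\]
For $H$-invariant Laurent polynomials $f,g$ put
\[
\ip fg=\frac1{|H|}\int_{|x_1|=\dots=|x_n|=1}f(x)\,g(x^{-1})\,\Delta(x)\prod_i\frac{dx_i}{2\pi\sqrt{-1}\,x_i}.
\]
Homogeneous elements of different degrees are orthogonal.

\subsection*{The basis}
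Let $\cC$ be the collection of sets $S\subset\Z$ that have exactly $n_b$ elements congruent to $b$ modulo $r$, for each $b$. Let $\cC^+=\{S\in\cC:S\subset\N\}$. Write $S=\{p_1,\dots,p_n\}$ with
\[
p_i=r\eta_i+c_i,
\]
where $\eta=\eta(S)\in\Z^n$ is strictly decreasing within each colour. Let $\delta\in\Z^n$ equal $(n_b-1,\dots,1,0)$ on colour $b$. Put $\lambda=\eta-\delta$, and let $\lambda^{(b)}$ be its part of colour $b$. With $A_\eta=\sum_{\sigma\in H}\operatorname{sgn}(\sigma)x^{\sigma\eta}$, define
\[
s_S=A_\eta/A_\delta=\prod_b s_{\lambda^{(b)}}(x^{(b)}),
\]
a product of Laurent Schur polynomials. The $s_S$ with $S\in\cC$ form a basis of the $H$-invariant Laurent polynomials. Those with $S\in\cC^+$ form a basis of the $H$-invariant polynomials. Two of them have the same degree exactly when the two sets have the same sum.

\subsection*{Two orders}
Write $T\le S$ if
\[
(\phi(p))_{p\in T}\maj(\phi(p))_{p\in S}
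\]
for every nondecreasing $\phi:\Z\to\R$ satisfying $\phi(p+r)=\phi(p)+1$. Write $T\prec S$ if $T\ne S$, the two sets have the same sum, and the least element of their symmetric difference lies in $S$.

The relation $\prec$ totally orders the sets of a given sum. If $T\prec S$ then $\min T\ge\min S$, so each $S$ has finitely many predecessors. Taking $\phi(p)=p/r$ shows that $\le$ is a partial order and that
\[
T<S\ \Longrightarrow\ T\prec S .
\]
Both orders are preserved when the two sets are translated by the same integer, and when the same new element is adjoined to both. A \emph{lower set} is a subset $\cI\subset\cC$ such that $T\le S\in\cI$ implies $T\in\cI$.

\subsection*{The norms}
For $S\in\cC$ and integers $m<p$, put
\[
h=h_{mp}=\frac{p-m}r,\qquad \tau=\tau_{mp}=\prod_{p'\in S,\ m<p'<p}t_{p'} ,
\]
and define
\begin{equation}\label{norm}
N_S=\prod_{\substack{m,p\in S\\ m<p}}
\frac{(q^{\lfloor h\rfloor+1}t_m\tau)_\infty\;(q^{\lceil h\rceil}t_p\tau)_\infty}
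{(q^{\lfloor h\rfloor+1}t_mt_p\tau)_\infty\;(q^{\lceil h\rceil}\tau)_\infty}.
\end{equation}
Every argument here has modulus at most $q$, so $N_S$ is finite and nonzero.

\begin{thm}\label{main}
Let $S\in\cC$.
\begin{enumerate}
\item There is a unique $P_S\in s_S+\spn\{s_T:T<S\}$ with $\ip{s_T}{P_S}=0$ for all $T<S$. It satisfies $\ip{s_T}{P_S}=0$ for all $T\prec S$.
\item There is a unique $E_S\in s_S+\spn\{s_T:T\prec S\}$ with $\ip{E_S}{s_T}=0$ for all $T\prec S$. It satisfies $\ip{E_S}{s_T}=0$ unless $T\ge S$.
\item We have $\ip{E_T}{P_S}=0$ for $T\ne S$, and
\[
\ip{P_S}{P_S}=\ip{E_S}{P_S}=\ip{E_S}{E_S}=N_S .
\]
\item For every finite lower set $\cI$, we have $\det(\ip{s_T}{s_U})_{T,U\in\cI}=\prod_{T\in\cI}N_T$.
\end{enumerate}
\end{thm}

\subsection*{The two extreme cases}
First take $r=1$, $t_0=q^{k-1}$ and $t=q^k$. Then $\Delta=\prod_{i\ne j}(x_i/x_j)_k$, the set $S$ is $\{\lambda_i+n-i\}$, and $\le$ is the dominance order. Hence $P_S=P_\lambda$ for a partition $\lambda$. For $i<j$, the pair $(m,p)=(p_j,p_i)$ has $h=\lambda_i-\lambda_j+j-i$ and $\tau=t_0^{j-i-1}$. Its factor in \eqref{norm} is
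\[
(q^{\lambda_i-\lambda_j+1}t^{j-i})_{k-1}\big/(q^{\lambda_i-\lambda_j+1}t^{j-i-1})_{k-1}.
\]
This gives \eqref{mac}.

Next take $r=n$, all $n_b=1$, and $t_{i-1}=q^{a_i}$. Then $\Delta=\Delta_a$, $p_i=n\eta_i+i-1$ and $s_S=x^\eta$. We have $p_i<p_j$ exactly when $i\to j$, and in that case $\lceil h\rceil=\lfloor h\rfloor+1=\eta_j-\eta_i+\chi(i<j)$. The set $\{\eta:\eta\maj\lambda\}$ is a lower set, as one sees by taking $\epsilon=0$. This gives Theorem A.

\section{A residue computation}\label{sec:res}

The kernel is $H$-invariant in $x$ and in $y$ separately. Expand it as
\[
K(x,y)=\sum_{T\in\cC^+}g_T(x)\,s_T(y).
\]
Each $g_T$ is an $H$-invariant polynomial, homogeneous of the same degree as $s_T$. Its coefficients are polynomials in the $t_b$. For $S\in\cC^+$ define
\begin{equation}\label{d}
d_S=\prod_{p\in S}\Gamma_p(u_p),\qquad
\Gamma_p(u)=\frac{(qu)_\infty(qt_p)_\infty}{(qt_pu)_\infty(q)_\infty},\qquad
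u_p=q^{\lfloor p/r\rfloor}\prod_{p'\in S,\ p'<p}t_{p'} .
\end{equation}
Note that $d_S\ne0$.

\begin{prop}\label{key}
Let $T\in\cC^+$ and $S\in\cC$. Then $\ip{g_T}{s_S}=0$ unless $T\le S$. If $S\in\cC^+$, then $\ip{g_S}{s_S}=d_S$.
\end{prop}

\begin{proof}
Fix $S$, and let $\eta$, $\lambda$ and $p_i$ be as above.

\smallskip\noindent
\emph{Step 1: reduction to large integer exponents.}
Both $\ip{g_T}{s_S}$ and $d_S$ are holomorphic in the polydisc $|t_b|<1$. They are also continuous as some of the $t_b$ increase to $1$ along the reals. This follows from dominated convergence, because $|1-u|\le2|1-tu|$ for $|u|=1$ and $0\le t\le1$.

The points $q^a$ accumulate at $0$. By the identity theorem, applied in one variable at a time, we may therefore assume that $t_b=q^{a_b}$ with all $a_b$ large positive integers. We take them so large that $z_i^{a_{c_i}}s_S(z)$ contains no negative power of $z_i$, for each $i$. Now
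\[
\theta_{ij}(u)=\prod_{k\in I_{ij}}(1-q^ku),\qquad
I_{ij}=\begin{cases}\{0,\dots,a_{c_i}-1\}&\text{if }c_i<c_j,\\
\{0,\dots,a_{c_i}\}&\text{if }c_i=c_j,\\
\{1,\dots,a_{c_i}\}&\text{if }c_i>c_j.\end{cases}
\]
In particular, $|I_{ij}|=a_{c_i}+\chi(c_i=c_j)$.

\smallskip\noindent
\emph{Step 2: residues.}
Put $\Psi(y)=\sum_T\ip{g_T}{s_S}s_T(y)$. By homogeneity this sum is finite. For $|y_j|<1$, the substitution $z=x^{-1}$ gives
\[
\Psi(y)=\frac1{|H|}\int s_S(z)\,
\frac{\prod_{i\ne l}\theta_{il}(z_l/z_i)}{\prod_{i,j}\theta_{ij}(y_j/z_i)}
\prod_i\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.
\]
Since $\sum_j|I_{ij}|-\sum_{l\ne i}|I_{il}|-1=a_{c_i}$, the integrand is $dz_1\cdots dz_n$ times a polynomial in $z$ divided by
\[
\prod_i\ \prod_j\prod_{k\in I_{ij}}(z_i-q^ky_j).
\]
This is a product of polynomials in one variable each. For generic $y$ their roots are simple and lie in the unit disc. So the integral is the sum of the residues at the points
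\begin{equation}\label{pts}
z_i=q^{k_i}y_{w(i)},\qquad k_i\in I_{i,w(i)},
\end{equation}
where $w$ runs over all maps from $\{1,\dots,n\}$ to itself.

Suppose that $w(i)=w(l)=j$ with $i\ne l$. We claim that $\theta_{il}(z_l/z_i)\theta_{li}(z_i/z_l)=0$, so that the residue vanishes. If $c_i=c_l$, this holds because $|k_i-k_l|\le a_{c_i}$. If $c_i<c_l$, the product vanishes whenever $-a_{c_l}\le k_i-k_l\le a_{c_i}-1$. The only remaining possibility is $k_i=a_{c_i}$ and $k_l=0$. That requires $c_i\ge c_j\ge c_l$, a contradiction. The case $c_i>c_l$ is symmetric.

Thus only permutations contribute. As rational functions of $y$, we have $\Psi=|H|^{-1}\sum_{w\in\fS_n}R_w$, where
\begin{equation}\label{Rw}
R_w=\sum_{k_1,\dots,k_n}\ \prod_i\prod_{\substack{k\in I_{i,w(i)}\\k\ne k_i}}\frac1{1-q^{k-k_i}}
\cdot s_S(z)\,\Pi,\qquad
\Pi=\prod_{i\ne l}\frac{\theta_{il}(z_l/z_i)}{\theta_{i,w(l)}(y_{w(l)}/z_i)},
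\end{equation}
and $z$ is given by \eqref{pts}. The integrand is $H$-invariant in $z$, so $R_w=R_{\mathrm{id}}$ for $w\in H$.

\smallskip\noindent
\emph{Step 3: growth of the residues.}
Choose $\epsilon_0,\dots,\epsilon_{r-1}\in[0,1]$ and put $\epsilon=(\epsilon_{c_1},\dots,\epsilon_{c_n})$. Let $\xi\in\R^n$ have distinct entries, set $y_j=\rho^{\xi_j}$, and let $\rho\to+\infty$. Say that a quantity has \emph{exponent} $e$ if it is asymptotic to a nonzero constant times $\rho^e$.

Fix a term of \eqref{Rw}. Then $z_i$ has exponent $\zeta_i=\xi_{w(i)}$. For $u\in\R$ put
\[
Y_b(u)=\#\{i:c_i=b,\ \xi_i<u\},\qquad Z_b(u)=\#\{i:c_i=b,\ \zeta_i<u\},\qquad D_b=Z_b-Y_b .
\]
Each $D_b$ is an integer-valued step function of bounded support. All integrals in this step are over $u\in\R$. The exponent of $\Pi$ is
\begin{align*}
\sum_{i\ne l}\big(\chi(c_i=c_l)-\chi(c_i=c_{w(l)})\big)\max(\zeta_l-\zeta_i,0)
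&=\sum_b\int\big(Z_b(n_b-Z_b)-Z_b(n_b-Y_b)\big)\\
&=-\sum_b\int Z_bD_b .
\end{align*}
Since $A_\delta$ is a product of Vandermonde determinants, the exponent of $A_\delta(y)/A_\delta(z)$ is
\begin{align*}
\sum_{i<l,\ c_i=c_l}\big(\max(\xi_i,\xi_l)-\max(\zeta_i,\zeta_l)\big)
&=\sum_b\int\Big(\binom{Z_b}2-\binom{Y_b}2\Big)\\
&=\sum_b\int\Big(Z_bD_b-\frac{D_b(D_b+1)}2\Big).
\end{align*}
The exponent of $y^\epsilon/z^\epsilon$ is $\sum_b\epsilon_b\int D_b$. These three exponents add up to $-\gamma_w$, where
\[
\gamma_w=\frac12\sum_b\int D_b\,(D_b+1-2\epsilon_b).
\]
Because $D_b$ takes integer values and $0\le\epsilon_b\le1$, we have $\gamma_w\ge0$. If all $\epsilon_b$ lie in $(0,1)$, then $\gamma_w=0$ forces every $D_b$ to vanish, which means $w\in H$.

Let $M(\xi)=\max_{\sigma\in\fS_n}\sigma(\eta+\epsilon)\cdot\xi$. Since $H$ fixes $\epsilon$, we have
\[
z^\epsilon A_\delta(z)s_S(z)=z^\epsilon A_\eta(z)=O(\rho^{M(\xi)}).
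\]
Therefore
\begin{equation}\label{growth}
y^\epsilon A_\delta(y)R_w=O\big(\rho^{M(\xi)-\gamma_w}\big).
\end{equation}

\smallskip\noindent
\emph{Step 4: triangularity.}
Let $y^\nu$ be a monomial occurring in
\[
A_\delta\Psi=\sum_T\ip{g_T}{s_S}A_{\eta(T)}.
\]
If the $\xi_i$ are linearly independent over $\mathbb Q$, distinct monomials have distinct exponents. Then \eqref{growth} gives $(\nu+\epsilon)\cdot\xi\le M(\xi)$. By continuity this inequality holds for all $\xi\in\R^n$. Taking for $\xi$ the $0$--$1$ vectors and $(-1,\dots,-1)$, we obtain
\begin{equation}\label{newton}
\nu+\epsilon\maj\eta+\epsilon .
\end{equation}
If $\ip{g_T}{s_S}\ne0$, this applies to $\nu=\eta(T)$. Given $\phi$ as in the definition of $\le$, subtract a constant so that $\phi(0)=0$, and take $\epsilon_b=\phi(b)\in[0,1]$. The entries of $\eta(T)+\epsilon$ and of $\eta+\epsilon$ are then the values of $\phi$ on $T$ and on $S$. Hence $T\le S$.

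\smallskip\noindent
\emph{Step 5: the diagonal entry.}
Let $S\in\cC^+$. Take $\epsilon_b=(b+\frac12)/r$ and $\xi_i=p_i$, so that $\eta_i+\epsilon_{c_i}=(\xi_i+\frac12)/r$. The vectors $\xi$ and $\eta+\epsilon$ have distinct entries, in the same relative order. Hence $\eta+\epsilon$ is the unique maximizer of $v\cdot\xi$ over $v\maj\eta+\epsilon$, and the maximum is $M(\xi)$. By \eqref{newton},
\[
\ip{g_S}{s_S}=\lim_{\rho\to\infty}y^{-\eta}A_\delta(y)\Psi(y).
\]
By \eqref{growth}, the terms with $w\notin H$ tend to zero. Also $A_\delta(y)\sim y^\delta$. So $\ip{g_S}{s_S}=\lim y^{-\lambda}R_{\mathrm{id}}$.

For $w=\mathrm{id}$ we have $z_i=q^{k_i}y_i$ with $0\le k_i\le a_{c_i}$, and $y^{-\lambda}s_S(z)\to\prod_lq^{k_l\lambda_l}$. The $(i,l)$ factor of $\Pi$ tends to $q^{k_l|I_{il}|}$ if $p_i<p_l$, and to $1$ otherwise. Exactly $\delta_l$ indices $i$ satisfy $c_i=c_l$ and $p_i<p_l$. Consequently
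\[
q^{\lambda_l}\prod_{i:\,p_i<p_l}q^{|I_{il}|}=q^{\eta_l}\prod_{i:\,p_i<p_l}t_{c_i}=u_{p_l}.
\]
The limit is therefore a product over $l$ of single sums. With $a=a_{c_l}$ and $u=u_{p_l}$, the $l$th sum is
\[
\sum_{k=0}^a\frac{u^k}{(q^{-k})_k(q)_{a-k}}
=\sum_{k=0}^a\frac{(-1)^kq^{k(k+1)/2}u^k}{(q)_k(q)_{a-k}}
=\frac{(qu)_a}{(q)_a}=\Gamma_{p_l}(u),
\]
by the $q$-binomial theorem. The product of these sums is $d_S$.
\end{proof}

In each degree, the matrix $(\ip{g_T}{s_S})_{T,S\in\cC^+}$ is finite and triangular with nonzero diagonal. So the $g_T$ form a basis of the $H$-invariant polynomials.

\section{Rotation and deletion}\label{sec:red}

A prime denotes an object attached to the rotated data
\[
\bn'=(n_1,\dots,n_{r-1},n_0),\qquad t'_p=t_{p+1}.
\]
Put
\[
x'=(x^{(1)},\dots,x^{(r-1)},q^{-1}x^{(0)}),\qquad y'=(y^{(1)},\dots,y^{(r-1)},q\,y^{(0)}).
\]
Suppose that $c_i=0<c_j$. When colour $0$ becomes the last colour, $\theta_{ij}(u)$ is replaced by $\theta_{ij}(qu)$, and $\theta_{ji}(u)$ is replaced by $\theta_{ji}(u/q)$. The other factors do not change. The rescaling of the variables compensates for this, so
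\begin{equation}\label{rot}
\Delta'(x')=\Delta(x),\qquad K'(x',y')=K(x,y).
\end{equation}
The map $S\mapsto S-1$ is a bijection $\cC\to\cC'$. For $S\in\cC$ put $\beta_S=q^{|\lambda^{(0)}|}$, where $|\lambda^{(0)}|$ is the sum of the entries of $\lambda^{(0)}$.

\begin{lem}[Rotation]\label{lemrot}
For $S,T\in\cC$ we have $\ip{s'_{T-1}}{s'_{S-1}}'=\beta_S\beta_T^{-1}\ip{s_T}{s_S}$.
\end{lem}

\begin{proof}
Passing from $S$ to $S-1$ moves $\lambda^{(0)}$ to the last place and lowers each of its entries by $1$. With $e=\prod_{c_i=0}(x_i/q)$, this gives
\[
s'_{T-1}(x')=e^{-1}\beta_T^{-1}s_T(x),\qquad s'_{S-1}(x'^{-1})=e\,\beta_S\,s_S(x^{-1}).
\]
By \eqref{rot}, it remains to move the variables $x^{(0)}$ simultaneously from the circle of radius $q$ to the unit circle. Let $c_i=0<c_j$. The function $\theta_{ij}(u)$ has no pole in $|u|\le1$, and $\theta_{ji}(u)$ has no pole in $|u|\le q^{-1}$. So no pole is crossed.
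\end{proof}

Now suppose that $n_0\ge1$, so that $x_1$ has colour $0$. A double prime denotes an object attached to
\[
\bn''=(n_1,\dots,n_{r-1},n_0-1),\qquad t''_p=t_{p+1}.
\]
Obtain $x''$ and $y''$ from $x'$ and $y'$ by deleting $q^{-1}x_1$ and $qy_1$. The map
\[
T\mapsto T''=(T\setminus\{0\})-1
\]
is a bijection from $\{T\in\cC^+:0\in T\}$ onto $(\cC'')^+$.

\begin{lem}[Deletion]\label{lemdel}
Let $T\in\cC^+$. If $0\notin T$, then $s_T|_{x_1=0}=0$. If $0\in T$, then
\[
s_T|_{x_1=0}=\beta_T\,s''_{T''}(x''),\qquad
g_T|_{x_1=0}=\beta_T\,g''_{T''}(x''),\qquad
\frac{N_T}{N''_{T''}}=\frac{d_T}{d''_{T''}} .
\]
\end{lem}

\begin{proof}
We have $0\in T$ exactly when the last entry of the partition $\lambda^{(0)}$ attached to $T$ is zero. In that case $T''$ has the same partitions as $T$, rotated, with this zero removed. The assertions about $s_T$ now follow from the stability and homogeneity of Schur polynomials.

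In the same way, $s_T(y)|_{y_1=0}=\beta_T^{-1}s''_{T''}(y'')$ when $0\in T$. By \eqref{rot}, $K(x,y)|_{x_1=y_1=0}=K''(x'',y'')$. Comparing coefficients of $s''_{T''}(y'')$ gives the assertion about $g_T$.

Finally, the element $p=0$ contributes $\Gamma_0(1)=1$ to $d_T$. Also $\lfloor(p-1)/r\rfloor=\lceil p/r\rceil-1$. Hence \eqref{d} gives
\[
\frac{d_T}{d''_{T''}}=\prod_{p\in T,\ p>0}
\frac{\Gamma_p(q^{\lfloor p/r\rfloor}t_0\tau_{0p})}{\Gamma_p(q^{\lceil p/r\rceil-1}\tau_{0p})}.
\]
These are exactly the factors of $N_T$ in \eqref{norm} with $m=0$. The remaining factors make up $N''_{T''}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{prop}\label{exist}
For every $S\in\cC$ there exists $E_S\in s_S+\spn\{s_T:T\prec S\}$ such that $\ip{E_S}{s_S}=N_S$, and $\ip{E_S}{s_U}=0$ for all $U\in\cC$ with $U\not\ge S$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $\bn$ and all parameters at once. If $n=0$, then $S=\varnothing$ and $E_S=N_S=1$.

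Let $n\ge1$. To $E'=\sum_Te_Ts'_{T-1}$ associate $E=\sum_Te_T\beta_S\beta_T^{-1}s_T$. Lemma~\ref{lemrot} gives
\[
\ip E{s_U}=\beta_S\beta_U^{-1}\ip{E'}{s'_{U-1}}' .
\]
Both orders are translation invariant, and $N_S=N'_{S-1}$ by \eqref{norm}. So the assertion for $S$ is equivalent to the assertion for $S-1$ with the rotated data. After finitely many translations we may assume that $\min S=0$.

Let $E''=E''_{S''}$ be given by the induction hypothesis. It is a polynomial, because $S''\subset\N$. Expand it in the basis $g''$:
\[
E''=\sum_{T\in\cC^+,\ 0\in T}v_T\,g''_{T''} .
\]
Let $T''$ be minimal for $\le$ among the indices with $v_T\ne0$. Proposition~\ref{key} gives $\ip{E''}{s''_{T''}}''=v_Td''_{T''}\ne0$, so $T''\ge S''$. It follows that every $T$ with $v_T\ne0$ satisfies $T''\ge S''$, and hence $T\ge S$. Pairing with $s''_{S''}$ now gives $v_S=N''_{S''}/d''_{S''}$. Define
\[
E_S=\sum_Tv_T\,\beta_S\beta_T^{-1}\,g_T .
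\]
By Proposition~\ref{key}, $\ip{E_S}{s_U}=0$ for every $U\in\cC$ with $U\not\ge S$. By the same proposition and Lemma~\ref{lemdel},
\[
\ip{E_S}{s_S}=v_Sd_S=N_S.
\]

It remains to check that $E_S$ is monic and triangular. It is an $H$-invariant polynomial, homogeneous of the degree of $s_S$. So it is a combination of $s_T$ with $T\in\cC^+$ of the same sum as $S$. Those $T$ that do not contain $0$ satisfy $T\prec S$ automatically. For the others, Lemma~\ref{lemdel} gives $E_S|_{x_1=0}=\beta_SE''(x'')$. Hence, when $0\in T$, the coefficient of $s_T$ in $E_S$ is $\beta_S\beta_T^{-1}$ times the coefficient of $s''_{T''}$ in $E''$. This is $1$ for $T=S$. For $T\ne S$ it vanishes unless $T''\prec S''$, in which case $T\prec S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the $E_T$ from Proposition~\ref{exist}, and put $B_{TU}=\ip{E_T}{s_U}$. Then $B_{TU}=0$ unless $T\le U$, and $B_{TT}=N_T\ne0$. Each element of $\cC$ has finitely many predecessors, so $B$ has an inverse that is also triangular for $\le$. Define
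\[
P_S=N_S\sum_{U\le S}(B^{-1})_{US}\,s_U .
\]
Then $P_S\in s_S+\spn\{s_T:T<S\}$ and $\ip{E_T}{P_S}=\delta_{TS}N_S$.

Write $s_T=\sum_VL_{TV}E_V$. Here $L_{TT}=1$, and $L_{TV}=0$ unless $V=T$ or $V\prec T$. Thus $\ip{s_T}{P_S}=L_{TS}N_S$. This is $0$ for $T\prec S$ and $N_S$ for $T=S$. Since $T<S$ implies $T\prec S$, we get $\ip{P_S}{P_S}=N_S$. Since $T\prec S$ implies $T\not\ge S$, we get $\ip{E_S}{s_T}=0$ for $T\prec S$, and so $\ip{E_S}{E_S}=N_S$.

Let $\cI$ be a finite lower set and let $T,U\in\cI$. Then
\[
\ip{s_T}{s_U}=\sum_{V\le U}L_{TV}B_{VU}=\sum_{V\in\cI}L_{TV}B_{VU}.
\]
Taking determinants proves (4). In particular, the Gram matrices of the finite lower sets $\{T:T<S\}$ and $\{T:T\prec S\}$ are invertible. This gives the uniqueness in (1) and (2).
\end{proof}

\section{A Cauchy identity and a hook formula}

The Cauchy identity is an input of Mimachi's proof. Here its multiparameter version is a consequence. For $S\in\cC^+$ put $G_S(y)=d_S^{-1}\ip{K(\cdot,y)}{P_S}$. By Proposition~\ref{key},
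\[
G_S\in s_S+\spn\{s_T:T<S\}.
\]

\begin{cor}\label{cauchy}
We have
\[
K(x,y)=\sum_{S\in\cC^+}b_S\,E_S(x)\,G_S(y),\qquad
b_S=\prod_{\substack{m\in\N\setminus S,\ p\in S\\ m<p,\ \ r\mid p-m}}
\frac{1-q^{h_{mp}}\,t_p\,\tau_{mp}}{1-q^{h_{mp}}\,\tau_{mp}} .
\]
\end{cor}

\begin{proof}
Expand $K$ in the basis $E_S(x)$, $S\in\cC^+$, and pair with $P_S$. This gives the identity with $d_S/N_S$ in place of $b_S$. We show that $d_S/N_S=b_S$ by induction on $\sum_{p\in S}(p+1)$. The case $S=\varnothing$ is trivial.

If $0\in S$, then $b_S=b''_{S''}$ by definition, and $d_S/N_S=d''_{S''}/N''_{S''}$ by Lemma~\ref{lemdel}. If $S\ne\varnothing$ and $0\notin S$, then $N_S=N'_{S-1}$, and
\[
\frac{d_S}{d'_{S-1}}=\prod_{p\in S,\ r\mid p}\frac{\Gamma_p(u_p)}{\Gamma_p(u_p/q)}
=\prod_{p\in S,\ r\mid p}\frac{1-t_pu_p}{1-u_p},\qquad u_p=q^{p/r}\tau_{0p}.
\]
These are the factors of $b_S$ with $m=0$. The remaining factors make up $b'_{S-1}$.
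\end{proof}

View $S$ as the set of beta-numbers of a partition. The pairs $(m,p)$ in $b_S$ are then its hooks of length divisible by $r$. For $r=1$ and $t=qt_0$, a cell with arm $\alpha$ and leg $\ell$ contributes
\[
(1-q^\alpha t^{\ell+1})/(1-q^{\alpha+1}t^\ell),
\]
so $b_S$ is Macdonald's $b_\lambda$. Two-parameter products over the same hooks occur in the norms of wreath Macdonald polynomials \cite{OS,W}; we make no use of that theory.

\section{Equal parameters and the role of the two orders}\label{sec:equal}

\begin{prop}\label{equal}
If $t_0=\dots=t_{r-1}$, then $E_S\in s_S+\spn\{s_T:T<S\}$. If the common value is $q^a$ with $a\in\N$ fixed, then the coefficients of $P_S$ and $E_S$ are rational functions of $q$, and $E_S=P_S|_{q\to q^{-1}}$.
\end{prop}

\begin{proof}
Let all $t_b=q^a$. The Gram entries $M_{TU}(q)=\ip{s_T}{s_U}$ are polynomials in $q$. Rationality follows from Theorem~\ref{main}(4) and Cramer's rule. In the notation of Section~\ref{sec:res} we now have $|I_{ij}|=|I_{ji}|$. Apply the identity
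\[
1-q^{-k}x_j/x_i=-q^{-k}(x_j/x_i)(1-q^kx_i/x_j)
\]
to each factor. The signs and the monomials in $x$ cancel, so $\Delta(x^{-1};q^{-1})=q^{-C}\Delta(x;q)$ for some integer $C$. Hence $M_{TU}(q^{-1})=q^{-C}M_{UT}(q)$.

By Theorem~\ref{main}(1), the polynomial $F=P_S|_{q\to q^{-1}}$ therefore satisfies $\ip F{s_T}=0$ for all $T\prec S$, over $\mathbb Q(q)$. By uniqueness, $F=E_S$.

For fixed $q$, the coefficients of $E_S$ are holomorphic in the common parameter on the unit disc, again by Cramer's rule. Those indexed by $T\not\le S$ vanish at every $q^a$, so they vanish identically.
\end{proof}

Consider Theorem A with all $a_i=k$. The nonsymmetric Macdonald polynomial with $t=q^k$ is defined \cite{M2,Ch2} as the unique Laurent polynomial $E$ equal to $x^\eta$ plus lower monomials such that $\ip E{x^\nu}=0$ for all lower $\nu$. In that definition $\nu$ is lower than $\eta$ in two cases:
\begin{itemize}
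\item $\nu\maj\eta$, and $\nu$ is not a permutation of $\eta$;
\item $\nu$ is a permutation of $\eta$, and $\nu-\eta$ is a nonzero sum of positive roots.
\end{itemize}
If $\nu<\eta$ in our order, then $\nu$ is lower in this sense. Indeed, $\epsilon=0$ gives $\nu\maj\eta$. If $\nu$ is a permutation of $\eta$, comparing sums of squares for $\epsilon=(0^j,1^{n-j})$ gives $\sum_{i>j}\nu_i\le\sum_{i>j}\eta_i$ for every $j$. So Proposition~\ref{equal} and Theorem~\ref{main}(2) show that $E_\eta$ is the nonsymmetric Macdonald polynomial. The identity $\ip{E_\eta}{P_\eta}=N_\eta$ is then Cherednik's norm formula in type $A$.

For unequal parameters, $\prec$ cannot be replaced by $<$ in the triangularity of $E_S$.

\begin{ex}
In Theorem A take $a=(1,0,0)$, so that $\Delta_a=(1-x_1/x_2)(1-x_1/x_3)$. The monomials that precede $x_2x_3$ for $\prec$ are $x_1x_2$, $x_1x_3$ and $x_1^2$. None of them occurs in
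\[
(x_1+x_2)(x_1+x_3)\Delta_a=(x_2^2-x_1^2)(x_3^2-x_1^2)/(x_2x_3).
\]
Hence $E_{(0,1,1)}=(x_1+x_2)(x_1+x_3)$. This contains $x_1^2$, although $(2,0,0)\not\le(0,1,1)$.
\end{ex}

\end{document}
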